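\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\Main}{Let $C$ be a smooth projective curve of genus $g\ge 2$, and let $n\ge g$. Then there exist a projective manifold $X$ of dimension $2n-1$, a surjective morphism $X\to\Jac(C)$ with rationally connected general fibre, and a regular foliation by curves $\cF$ on $X$ such that $K_\cF$ is big and globally generated. The leaf through a very general point is Zariski dense.}

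\begin{document}

\title{Regular foliations of general type on special manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the hyperbolicity theorems for smooth families of curves fail for regular foliations with transcendental leaves. In every odd dimension at least three, we construct a regular foliation by curves with big and globally generated canonical bundle on a projective manifold whose rational quotient is an abelian surface. The construction is based on a Bertini theorem for hypersurfaces in degenerate Poisson manifolds.
\end{abstract}

\section{Introduction}

In 1967, Kodaira~\cite{Kodaira} found complete families of smooth curves that are not isotrivial. Such families are now known to force hyperbolic behaviour. If $X\to B$ is a smooth family of curves over a projective manifold and $K_{X/B}$ is big, then $B$ and $X$ are of general type; this is a case of Viehweg's hyperbolicity conjecture, proved in general by Campana--P\u{a}un~\cite{CP}. At the other extreme, if $B$ is special in the sense of Campana~\cite{Campana}, then every smooth family of curves of genus at least two over $B$ is isotrivial~\cite{Taji}. Amerik--Campana~\cite{AC2} extended the latter statement to regular foliations with compact leaves.

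The bundle $K_{X/B}$ has a counterpart for any regular foliation $\cF$, namely its canonical bundle $K_\cF$, so one can ask whether the compactness of the leaves matters. The manifold itself need not be of general type when $K_\cF$ is big: the projectivized tangent bundle of a compact ball quotient is foliated by complex geodesics. But in this example the rational quotient, i.e.\ the base of the maximal rationally connected fibration, is still of general type. The same is true for the other standard examples, the characteristic foliations of smooth ample divisors in holomorphic symplectic manifolds~\cite{HV}. The hyperbolicity problem for foliations therefore takes the following form. \emph{If $X$ carries a regular foliation by curves with big canonical bundle, must its rational quotient be of general type and of positive dimension? Must $X$ at least be non-special?}

We will show that both answers are negative:

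\begin{theorem}\label{thm:main}
\Main
\end{theorem}

All varieties in this paper are complex. A ``regular foliation by curves'' is a line subbundle $\cF\subset\cT_X$. We write $K_\cF:=\cF^\vee$, and say that $\cF$ is of general type if $K_\cF$ is big.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The difficulty is to avoid singular points, since a section of $\cT_X\otimes L$ must vanish somewhere once $L$ is sufficiently ample. We avoid them using the following statement, proved in Section~\ref{sec:poisson}.

\begin{theorem}\label{thm:bertini}
Let $(P,\pi)$ be a projective Poisson manifold of dimension at least two, and let $G$ be a finite group of Poisson automorphisms. Let $\phi:P\to\PP^N$ be a $G$-invariant morphism that is generically finite onto its image and adapted to $\pi$. If $Y\subset P$ is the preimage of a general hyperplane, then $Y$ is smooth and connected. Moreover, $Y/G$ has a projective resolution $X$ on which $\pi$ induces a regular foliation by curves, whose canonical bundle is the pullback of $\cO_{\PP^N}(1)$.
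\end{theorem}

Roughly speaking, $\phi$ is adapted if it collapses the moduli of the symplectic leaves; see Definition~\ref{def:adapted}. When $\pi$ is nondegenerate and $G$ is trivial, we recover the characteristic foliations studied by Hwang--Viehweg~\cite{HV}, Sawon~\cite{Sawon} and Amerik--Campana~\cite{AC1}. In that case the adjunction formula shows that $Y$ is of general type. Once $\pi$ is allowed to degenerate, the canonical class of $P$ can be negative enough for $Y$ to be uniruled. In Section~\ref{sec:curves} we show that this happens for powers of the compactified cotangent bundle of a curve, and prove that the resulting foliations have no rational first integrals. Dividing by the symmetric group then replaces the power of the curve by a symmetric power, whose rational quotient is the Jacobian.

We do not know a printed source for the problem as formulated above. Besides extending the theorems on families, a positive answer would have proved the following open conjecture for foliations by curves of general type:

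\begin{conjecture}[Touzet; see \cite{Druel}]\label{conj:touzet}
The leaves of a regular foliation on a rationally connected projective manifold are algebraic.
\end{conjecture}

The conjecture holds for surfaces by Brunella's classification~\cite{Brunella}, for weak Fano manifolds by Druel~\cite{Druel}, and for codimension one foliations on certain threefolds by Figueredo~\cite{Figueredo}; see \cite{FMST} for positive characteristic. We neither prove nor disprove it here, since the rational quotient in Theorem~\ref{thm:main} is never a point. Our result shows that the hyperbolicity which explains the conjecture for families of curves is absent for general foliations.

Indeed, abelian varieties are special, and a projective manifold is special if its rational quotient is~\cite{Campana}. Furthermore, a surjective morphism of projective manifolds with rationally connected general fibre induces an isomorphism of fundamental groups~\cite[Theorem 5.2]{Kollar}. Taking $g=2$ in Theorem~\ref{thm:main}, we obtain:

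\begin{corollary}
In every odd dimension at least three, there is a special projective manifold with fundamental group $\ZZ^4$ that carries a regular foliation by curves of general type.
\end{corollary}

At the end of Section~\ref{sec:main}, we also construct such foliations on manifolds birational to $C\times\PP^{2k}$, and on simply connected uniruled threefolds.

\section{Hypersurfaces in Poisson manifolds}
\label{sec:poisson}

In this section, $P$ is a connected projective manifold and $\pi\in H^0(P,\wedge^2\cT_P)$ is a Poisson structure. We denote by $\pi^\sharp:\Omega^1_P\to\cT_P$ the contraction map. By skew symmetry, the kernel of $\pi^\sharp_y$ is the annihilator of its image, for every $y\in P$.

\subsection{Characteristic foliations}

Let $L$ be a line bundle on $P$, and let $s$ be a section with zero divisor $Y$. The derivative $\dd s$ is a well-defined section of $(\Omega^1_P\otimes L)|_Y$. We call
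\[
v_s:=\pi^\sharp(\dd s)\in H^0(Y,(\cT_P\otimes L)|_Y)
\]
the \defn{characteristic field} of $s$. If $v_s$ has no zeros, then neither does $\dd s$, so $Y$ is smooth. In this case $v_s$ is tangent to $Y$, because $\pi(\dd s,\dd s)=0$. It therefore defines a regular foliation by curves on $Y$ with canonical bundle $L|_Y$.

The zeros of $v_s$ are the points where $Y$ fails to be transverse to a symplectic leaf. When the leaves move in families, one expects such points to exist for every $s$. The next condition rules this out.

\begin{definition}\label{def:adapted}
A morphism $\phi:P\to\PP^N$ is \defn{adapted to $\pi$} if $P$ is a finite union of smooth locally closed subvarieties $P_a$ such that
\[
\dd\phi(T_yP_a)\subset \dd\phi(\img\pi^\sharp_y)
\]
for all $a$ and all $y\in P_a$.
\end{definition}

\begin{lemma}\label{lem:transverse}
If $\phi$ is adapted to $\pi$ and $s\in H^0(P,\phi^*\cO(1))$ is the pullback of a general linear form, then $v_s$ has no zeros.
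\end{lemma}

\begin{proof}
By Bertini's theorem, the restriction of $s$ to each of the finitely many varieties $P_a$ vanishes transversally. Hence if $y\in Y\cap P_a$, the linear map $\dd s_y$ is nonzero on $T_yP_a$. This map factors through $\dd\phi_y$, so it is also nonzero on $\img\pi^\sharp_y$. Thus $\dd s_y$ is not in the kernel of $\pi^\sharp_y$.
\end{proof}

\subsection{Passing to quotients}

We will use the following property of functorial resolutions~\cite[Section 4]{GKK}. Every normal projective variety $Z$ has a projective resolution $\mu:X\to Z$ such that, for every open set $U\subset Z$, every derivation of $\cO_U$ lifts to a vector field on $\mu^{-1}(U)$.

\begin{lemma}\label{lem:quotient}
Let $G$ be a finite group acting on a projective manifold $Y$. Let $L$ be a $G$-linearized line bundle such that the stabilizer of each point acts trivially on the corresponding fibre, so that $L$ descends to a line bundle $L_0$ on $Y/G$. Suppose that $v\in H^0(Y,\cT_Y\otimes L)$ is invariant and has no zeros. Then $v$ induces a regular foliation by curves with canonical bundle $\mu^*L_0$ on a resolution $\mu:X\to Y/G$.
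\end{lemma}

\begin{proof}
Choose $\mu$ as above. Let $U\subset Y/G$ be an affine open set on which $L_0$ is trivialized, and let $U'\subset Y$ be its preimage. On $U'$, the section $v$ becomes an invariant vector field $v_U$ without zeros. It restricts to a derivation of $\cO(U)=\cO(U')^G$, and hence lifts to a vector field $\widetilde v_U$ on $\mu^{-1}(U)$. These lifts glue to a section of $\cT_X\otimes\mu^*L_0$.

Let $x\in\mu^{-1}(U)$. Since $U'$ is affine, there is a function $t\in\cO(U')$ such that $v_U(t)$ equals one at each point of the finite orbit lying over $\mu(x)$. Averaging over $G$, we may assume that $t\in\cO(U)$. Then $\widetilde v_U(\mu^*t)=\mu^*(v_U(t))$ equals one at $x$, so $\widetilde v_U$ does not vanish at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bertini}]
By Lemma~\ref{lem:transverse}, the hypersurface $Y$ is smooth and $v_s$ has no zeros. Since $\dim\phi(P)\ge2$, Bertini's theorem shows that $Y$ is connected. The bundle $L=\phi^*\cO(1)$ and the section $s$ are pulled back from $P/G$, and $\pi$ is invariant. Hence $v_s$ is invariant, and Lemma~\ref{lem:quotient} applies.
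\end{proof}

\begin{remark}\label{rmk:big}
For a general hyperplane, $\phi|_Y$ is generically finite onto its image. The canonical bundle of the foliation in Theorem~\ref{thm:bertini} is therefore big, as well as globally generated.
\end{remark}

\section{Cotangent bundles of curves}
\label{sec:curves}

From now on, $C$ is a smooth projective curve of genus $g\ge2$, and $n\ge 2$ is an integer.

\subsection{The compactification}

Let $\rho:S\to C$ be the $\PP^1$-bundle obtained by adding a section at infinity $D$ to $T^*C$. In local Darboux coordinates $(x,p)$, with $u:=1/p$, the standard Poisson structure is
\[
\partial_p\wedge\partial_x=-u^2\,\partial_u\wedge\partial_x.
\]
It therefore extends to a Poisson structure on $S$ that vanishes exactly on $D$.

The tautological section $\lambda$ of $\rho^*K_C$ on $T^*C$ has a simple pole along $D$. Setting $M:=\rho^*K_C\otimes\cO_S(D)$, we obtain a subspace
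\[
V:=\CC\lambda\oplus H^0(C,K_C)\subset H^0(S,M).
\]

\begin{lemma}\label{lem:cone}
The linear system $V$ defines a morphism $\psi:S\to\PP(V^\vee)$ that is generically finite onto its image and contracts $D$ to a point.
\end{lemma}

\begin{proof}
There are no base points off $D$, because $K_C$ is globally generated. Along $D$, the section $\lambda$ of $M$ has no zeros, while all sections in $H^0(C,K_C)$ vanish. Hence $\psi$ is a morphism and is constant on $D$. Finally, if $\omega_0,\omega\in H^0(C,K_C)$ are linearly independent, then $\lambda/\omega_0$ and $\omega/\omega_0$ are algebraically independent rational functions on $S$.
\end{proof}

Here $\PP(V^\vee)$ is the space of lines in $V^\vee$. The image of $\psi$ is the cone over the canonical image of $C$.

\subsection{Multilinear Hamiltonians}

Let $P:=S^n$, with the product Poisson structure $\pi$ and the action of the symmetric group $\mathfrak S_n$. The symmetric tensors in $V^{\otimes n}$ are sections of $M^{\boxtimes n}$, and they define the morphism
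\[
\phi:P\to\PP(\Sym^nV^\vee),\qquad (y_1,\dots,y_n)\mapsto\psi(y_1)\cdots\psi(y_n).
\]

\begin{lemma}\label{lem:adapted}
The morphism $\phi$ is $\mathfrak S_n$-invariant, generically finite onto its image, and adapted to $\pi$.
\end{lemma}

\begin{proof}
Invariance is clear. The multiplication map $\PP(V^\vee)^n\to\PP(\Sym^nV^\vee)$ is finite by unique factorization, so the second assertion follows from Lemma~\ref{lem:cone}.

For $I\subset\{1,\dots,n\}$, let $P_I$ be the set of points such that $y_i\in D$ if and only if $i\in I$. For $y\in P_I$, we have
\[
T_yP_I=\img\pi^\sharp_y\oplus\bigoplus_{i\in I}T_{y_i}D.
\]
Since $\psi$ contracts $D$, the summands $T_{y_i}D$ lie in the kernel of $\dd\phi$.
\end{proof}

Let $s\in V^{\otimes n}$ be a general symmetric tensor, and let $Y\subset P$ be its zero divisor. It is smooth and connected by Theorem~\ref{thm:bertini}.

\begin{lemma}\label{lem:fibres}
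The projection $Y\to S^{n-1}\times C$ is birational. In particular, $Y\to C^n$ is surjective and its general fibre is a rational variety.
\end{lemma}

\begin{proof}
The irreducible divisor $Y$ has degree one on the fibres of the $\PP^1$-bundle $S^n\to S^{n-1}\times C$.
\end{proof}

\subsection{First integrals}

To compute with the characteristic field, we choose a nonzero form $\omega_0\in H^0(C,K_C)$ that vanishes to order $m\ge2$ at some point $o\in C$. Such a form exists when $o$ is a Weierstrass point. Let $\partial$ be the derivation of $\CC(C)$ defined by $\dd f=(\partial f)\,\omega_0$, and put
\[
p:=\lambda/\omega_0,\qquad u:=1/p.
\]
Then $\CC(S)=\CC(C)(u)$. Extending $\partial$ by $\partial u=0$, the Poisson bracket reads
\[
\{f,f'\}=\partial_pf\cdot\partial f'-\partial f\cdot\partial_pf',\qquad \partial_p=-u^2\partial_u.
\]
We identify $H^0(C,K_C)$ with a subspace $W\subset\CC(C)$ by dividing by $\omega_0$; note that $1\in W$. A subscript $i$ will refer to the $i$th factor of a product. For $t\in W$, set
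\[
F_t:=\sum_{i=1}^{n-1}t(x_i)\,u_i\in\CC(S^{n-1}).
\]

\begin{lemma}\label{lem:commutant}
If $f\in\CC(S^{n-1})$ satisfies $\{F_t,f\}=0$ for all $t\in W$, then $f$ is constant.
\end{lemma}

\begin{proof}
Fix $t=\omega/\omega_0$, where $\omega\in H^0(C,K_C)$ does not vanish at $o$. For $j\ge0$, let
\[
e_j:=(\partial^jt)\,u^{2j+1}\in\CC(S),\qquad E_j:=\sum_{i=1}^{n-1}e_j(y_i)\in\CC(S^{n-1}).
\]
We have $E_0=F_t$ and $\{F_1,E_j\}=-E_{j+1}$. By the Jacobi identity, $f$ commutes with every $E_j$. Since the bracket on $S^{n-1}$ is generically nondegenerate, it suffices to show that $E_0,\dots,E_{2n-3}$ have generically independent differentials.

Consider first the Jacobians
\[
J_{j,l}:=\partial e_j\cdot\partial_ue_l-\partial_ue_j\cdot\partial e_l\in\CC(C)\cdot u^{2j+2l+1}
\]
on a single factor. For consecutive indices,
\[
J_{j,j+1}=\left((2j+3)(\partial^{j+1}t)^2-(2j+1)\,\partial^jt\cdot\partial^{j+2}t\right)u^{4j+3}.
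\]
Near $o$, let $z$ be the primitive of $\omega_0$ that vanishes at $o$, so that $\partial=\dd/\dd z$. The function $t$ has a Puiseux expansion in $z$ with leading term $\kappa z^{-\alpha}$, where $\kappa\ne0$ and $\alpha=m/(m+1)$. Write $(\alpha)_j:=\alpha(\alpha+1)\cdots(\alpha+j-1)$. The coefficient of $z^{-2\alpha-2j-2}u^{4j+3}$ in $J_{j,j+1}$ is then $\kappa^2(\alpha)_j(\alpha)_{j+1}$ times
\[
(2j+3)(\alpha+j)-(2j+1)(\alpha+j+1)=2\alpha-1.
\]
This is nonzero because $m\ge2$. Hence $J_{j,j+1}\ne0$ for all $j$.

By Laplace expansion, the Jacobian determinant of $E_0,\dots,E_{2n-3}$ is
\[
\sum\pm J_{A_1}(y_1)\cdots J_{A_{n-1}}(y_{n-1}),
\]
where the sum runs over the ordered partitions $(A_1,\dots,A_{n-1})$ of $\{0,\dots,2n-3\}$ into pairs. Each term is a monomial in $u_1,\dots,u_{n-1}$ times an element of $\CC(C^{n-1})$. The lexicographically smallest exponent occurs only for the partition with $A_i=\{2i-2,2i-1\}$, and we have just seen that this term is nonzero. The determinant is therefore nonzero.
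\end{proof}

The proof of the next statement is an algebraic form of the classical Poincar\'e--Melnikov argument. We expand a first integral along the compact leaves at infinity, and find that its leading term is obstructed by periods.

\begin{proposition}\label{prop:integrals}
Every rational function on $Y$ that is annihilated by $v_s$ is constant.
\end{proposition}

\begin{proof}
After rescaling, the equation of $Y$ takes the form
\[
\frac{s}{\lambda^{\otimes n}}=1+\sum_i a(x_i)u_i+\sum_{i<j}b(x_i,x_j)u_iu_j+\cdots=0,
\]
where $a\in W$, the tensor $b\in W\otimes W$ is symmetric, and the dots stand for squarefree monomials of higher degree in the $u_i$. Replacing $\lambda$ by $\lambda+a\omega_0$ replaces $p$ by $p+a$, and does not change the formula for the bracket. It replaces $a$ by zero and $b$ by $b-a\otimes a$. Since $s$ is general, we may thus assume that $a=0$ and that $b$ is nondegenerate. Write
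\[
b=\sum_{r=1}^g t_r\otimes t'_r,
\]
where $(t_r)$ and $(t'_r)$ are bases of $W$.

By Lemma~\ref{lem:fibres}, we have $\CC(Y)=\CC(C^n)(u_1,\dots,u_{n-1})$. Every element of this field has a unique expansion as a formal sum $\sum_{j\ge d}f_j$, where $f_j\in\CC(Y)$ is homogeneous of degree $j$ in $u_1,\dots,u_{n-1}$. Solving the equation of $Y$ for $p_n$ gives $p_n+h=0$, where
\[
h=h_1+h_2+\cdots,\qquad h_1=\sum_{i<n}b(x_i,x_n)u_i=\sum_rF_{t_r}\,t'_r(x_n).
\]
Up to a nonzero rational factor, $v_s$ is the Hamiltonian vector field of $p_n+h$. It acts on $\CC(Y)$ by
\[
f\mapsto\partial_nf+\{h,f\},
\]
where the bracket is taken in the first $n-1$ factors. The operator $\partial_n$ preserves degrees, while the bracket of elements of degrees $i$ and $j$ has degree $i+j+1$.

Suppose that $f$ is a nonconstant first integral, with leading term $f_d\ne0$. If $f_d$ is a constant, we subtract it from $f$, and the new leading term has positive degree. We may therefore assume that $f_d$ is nonconstant. In degrees $d$ and $d+2$, the equation $\partial_nf+\{h,f\}=0$ gives
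\[
\partial_nf_d=0,\qquad\partial_nf_{d+2}+\{h_1,f_d\}=0.
\]
Let $k:=\CC(S^{n-1})$, so that $\CC(Y)$ is the function field of the curve $C_k$. The first equation says that $f_d\in k$. The second then says that the differential of $f_{d+2}$ on $C_k$ is
\[
-\sum_r\{F_{t_r},f_d\}\;t'_r\,\omega_0.
\]
This form is regular on $C_k$, so $f_{d+2}$ has no poles, and its differential is zero. The forms $t'_r\omega_0$ are linearly independent over $k$, whence $\{F_{t_r},f_d\}=0$ for all $r$. By Lemma~\ref{lem:commutant}, the function $f_d$ is constant, a contradiction.
\end{proof}

\section{Foliations over Jacobians}
\label{sec:main}

We can now prove Theorem~\ref{thm:main}, which we restate for convenience.

\begin{theorem*}
\Main
\end{theorem*}

\begin{proof}
Let $Y\subset S^n$ be the hypersurface of Section~\ref{sec:curves}. By Lemma~\ref{lem:adapted} and Theorem~\ref{thm:bertini}, its characteristic field induces a regular foliation by curves $\cF$ on a resolution $X$ of $Y/\mathfrak S_n$. We have $\dim X=2n-1$, and $K_\cF$ is big and globally generated by Remark~\ref{rmk:big}.

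The projection $Y\to C^n$ induces a morphism from $X$ to the symmetric power $C^{(n)}$. Since $\mathfrak S_n$ acts generically freely on $C^n$, its general fibre is birational to that of $Y\to C^n$, which is rational by Lemma~\ref{lem:fibres}. Since $n\ge g$, the Abel--Jacobi map $C^{(n)}\to\Jac(C)$ is surjective, and its fibres are projective spaces. A general fibre of $X\to\Jac(C)$ therefore maps onto a projective space with rational general fibre. It is rationally connected by the theorem of Graber--Harris--Starr~\cite{GHS}.

Finally, a rational first integral of $\cF$ pulls back to one on $Y$, so it is constant by Proposition~\ref{prop:integrals}. The Zariski closures of the very general leaves of an algebraic foliation are the fibres of a rational map~\cite{Bonnet}. Hence the very general leaf of $\cF$ is Zariski dense.
\end{proof}

We end with two variants of the construction. In both, the manifold is uniruled and $K_\cF$ is big, so the following remark shows that the general leaf is not compact.

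\begin{remark}\label{rmk:compact}
A regular foliation by curves of general type on a uniruled projective manifold has no compact leaf with finite holonomy. Otherwise, all leaves would be compact with finite holonomy by Pereira's stability theorem~\cite{Pereira}. As in \cite[Section 3]{DPPT}, the holonomy groupoid would then be a smooth proper family of curves over $X$, and its unit section has normal bundle $\cF$. These curves have genus at least two because $K_\cF$ is big. After pullback along any map $\PP^1\to X$, the family is thus trivial and the section is constant. So $K_\cF$ would have degree zero on a covering family of rational curves, contradicting its bigness.
\end{remark}

\begin{example}
The rational quotient can be a curve. Let $S'$ be the blowup of $\PP^2$ at the twelve points where a smooth cubic meets a quartic transversally. The strict transform $E$ of the cubic is anticanonical, so it is the zero divisor of a Poisson structure. The quartics through the twelve points define a morphism on $S'$ that is birational onto its image and contracts $E$.

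For $k\ge1$, consider the Segre product of $\psi$ with $k$ copies of this morphism. It is adapted to the product Poisson structure on $S\times(S')^k$, by the proof of Lemma~\ref{lem:adapted}. A general hyperplane section has degree one on the fibres of $\rho$. Theorem~\ref{thm:bertini} therefore gives a regular foliation by curves of general type on a manifold birational to $C\times\PP^{2k}$.
\end{example}

\begin{example}
The manifold can be a simply connected uniruled threefold. Let $Z$ be the quotient of the bidisc by an irreducible torsion-free cocompact lattice preserving the factors, so that $\Omega^1_Z=K_1\oplus K_2$. Suppose that $K_Z$ is very ample, and that $Z$ has an involution $\iota$ with a fixed point that exchanges $K_1$ and $K_2$. For instance, take a sufficiently deep principal congruence subgroup for the form $x_1^2+x_2^2-3x_3^2-21x_4^2$, and let $\iota$ change the sign of $x_3$. This form is anisotropic over $\mathbb Q_3$ and its discriminant is not a rational square; for the very ampleness, see~\cite{Yeung}.

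Let $P\supset T^*Z$ be the fibre product of the projective completions of $K_1$ and $K_2$, with divisors at infinity $D_1,D_2$ and tautological sections $\lambda_1,\lambda_2$. The Poisson structure extends to $P$, as it does for $S^2$. Let $L$ be the tensor product of $\cO_P(D_1+D_2)$ with the pullback of $K_1\otimes K_2\subset\Sym^2\Omega^1_Z$, with its natural $\iota$-linearization. The involution acts trivially on $K_1\otimes K_2$ at its fixed points. Since this bundle is very ample, its invariant sections have no base points, so there is an invariant section $c$ with smooth zero divisor. Put
\[
s:=\lambda_1\lambda_2+c\in H^0(P,L).
\]
Its zero divisor $Y$ is smooth in $T^*Z$ and misses $D_1\cap D_2$. Near $D_1$ it has the equation $p_2+cu_1=0$, and symmetrically near $D_2$. Hence $v_s$ has no zeros. The fixed points of $\iota$ on $Y$ lie in $T^*Z$, so Lemma~\ref{lem:quotient} gives a regular foliation on a resolution $X$ of $Y/\iota$. The bundles $K_i$ are nef with $K_i^2=0$. It follows that $L$ is nef and $L^3\cdot Y=6K_1\cdot K_2>0$, so the foliation is of general type.

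The general fibre of $X\to Z/\iota$ is a conic, and $Z/\iota$ is smooth, so $\pi_1(X)\cong\pi_1(Z/\iota)$. The latter is the quotient of the lattice by a normal subgroup containing the products of pairs of reflections that lift $\iota$. This subgroup is infinite, hence of finite index by Margulis's normal subgroup theorem. The universal cover of $X$ is thus the desired threefold.

The construction of the regular foliation uses only the splitting of $\Omega^1_Z$, the involution, and the section $c$. If such data existed with $Z$ a bidisc quotient and $Z/\iota$ rational, then $X$ would be a counterexample to Conjecture~\ref{conj:touzet}. We do not know whether they do.
\end{example}

\end{document}
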